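\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Stress}{{\mathcal S}}

\title{A short proof of the Novik--Zheng theorem on centrally symmetric complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novik and Zheng proved that if all linear (or all affine) $i$-stresses on a centrally symmetric simplicial complex are symmetric, then the same holds in every higher degree. This settled a conjecture of Stanley and a conjecture of Klee, Nevo, Novik, and Zheng on equality in the centrally symmetric lower bound theorems. This note gives a short proof of their theorem, based on one substitution of variables in the Stanley--Reisner ring.
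\end{abstract}

\section{Introduction}

The subject of this note is the way in which equality in the lower bound theorems for centrally symmetric complexes spreads from one degree to all higher ones.

A simplicial complex is \emph{centrally symmetric}, or \emph{cs}, if it carries a simplicial involution that fixes no non-empty face. The basic example is the boundary complex $\partial\C^*_d$ of the $d$-dimensional cross-polytope, whose $h$-numbers are $\binom{d}{i}$. In 1987, Stanley \cite{Stanley-87} showed that this example is extremal in two senses. Every cs Cohen--Macaulay (CM) complex of dimension $d-1$ has $h_i\geq\binom{d}{i}$ for all $i$, and every cs simplicial $d$-polytope has $g_i\geq \binom{d}{i}-\binom{d}{i-1}$ for $1\leq i\leq d/2$. The cases of equality obey the following theorem of Novik and Zheng \cite[Theorem 3.6]{NZ}.

\begin{theorem}\label{thm: numbers}\qquad
\begin{enumerate}
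\item If a cs CM complex $\Delta$ of dimension $d-1$ has $h_i(\Delta)=\binom{d}{i}$ for some $1\leq i\leq d$, then $h_j(\Delta)=\binom{d}{j}$ whenever $i\leq j\leq d$.
\item If a cs simplicial $d$-polytope $P$ has $g_i(\partial P)=\binom{d}{i}-\binom{d}{i-1}$ for some $1\leq i\leq d/2$, then $g_j(\partial P)=\binom{d}{j}-\binom{d}{j-1}$ whenever $i\leq j\leq d/2$.
\end{enumerate}
\end{theorem}

\noindent Part 1 had been conjectured by Stanley \cite[Conjecture 3.5]{Stanley-87}, who proved it when $j$ or $j-i$ is even. Part 2 had been conjectured by Klee, Nevo, Novik, and Zheng \cite[Conjecture 8.5]{KNNZ}, who proved it for $i\leq 2$. (The bound on $g_2$ and its case of equality have since been extended to normal pseudomanifolds, see \cite{CJT, SW}.)

Novik and Zheng deduce both parts from their main result \cite[Theorem 3.5]{NZ}, which concerns Lee's stress spaces \cite{Lee96} on an arbitrary cs complex. We state it with the terminology of Section 2.

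\begin{theorem}\label{thm: stresses}
Let $\Delta$ be a cs complex on the ground set $V$, and let $\Theta$ be a sequence of linear forms, each of which is antisymmetric or equal to $\sum_{v\in V}x_v$. Assume that, for some $i\geq 1$, every $i$-stress on $\Delta$ w.r.t.~$\Theta$ is symmetric. Then so is every $j$-stress with $j\geq i$. Moreover, if there is a non-zero $j$-stress for some $j>i$, then $\Delta$ has a subcomplex isomorphic to $\partial\C^*_j$.
\end{theorem}

The proof in \cite{NZ}, the only earlier one we know, determines the shape of an arbitrary $(i+1)$-stress. It uses an auxiliary stress together with four lemmas on links, squarefree stresses, and polynomials in the sums $x_v+x_{-v}$. It assumes $i>1$, and the case $i=1$ of Theorem \ref{thm: numbers} is handled separately by means of the monotonicity of $h$-vectors \cite{Stanley-93}.

The proof given in Section 3 needs no lemmas and covers all $i\geq 1$ at once. It takes place in the Stanley--Reisner ring, and stresses appear only when the result is translated into Theorem \ref{thm: stresses}. The idea is to impose the relations $x_{-v}=-x_v$ and to show that nothing survives in degree $i+1$. Under these relations, replacing $(x_a,x_{-a})$ with $(2x_a,0)$ is the same as adding $x_a$ to both variables. Being a rescaling, this substitution respects the Stanley--Reisner ideal; being a translation, it does not change antisymmetric linear forms. Yet it kills $x_{-a}$ and not $x_a$, which is what conflicts with symmetry.

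Two ingredients come from earlier work. The reduction of Theorem \ref{thm: numbers} to the vanishing of an antisymmetric component is Stanley's \cite{Stanley-87} and is also the starting point of \cite{NZ}. The device of playing two vertices against each other to neutralize the form $\sum_v x_v$ is adapted from \cite{NZ}: our factor $x_b-x_a$ has the role of the factor $x_a+x_{-a}-x_b-x_{-b}$ in the auxiliary stress constructed there.

\section{Preparing the ground}

This section fixes notation and recalls two standard facts, both of which are also used in \cite{NZ}. They serve only to pass from rings to stresses and to face numbers. For background on $h$-numbers, linear systems of parameters (l.s.o.p.), and CM complexes, see \cite{Stanley96}. As usual, $g_j=h_j-h_{j-1}$. We work over $\R$; a complex that is CM over some field is CM over $\R$.

Let $V$ be a finite set with a fixed-point-free involution $v\mapsto -v$. A simplicial complex $\Delta$ on the ground set $V$ is cs if $-F\in\Delta$ and $-F\neq F$ for each non-empty $F\in\Delta$. In particular, $\{v,-v\}$ is never a face. Write $\R[X]=\R[x_v : v\in V]$. The \emph{Stanley--Reisner ideal} $I_\Delta\subseteq\R[X]$ is spanned by the monomials whose supports are not faces, and $\R[\Delta]=\R[X]/I_\Delta$. Thus $x_vx_{-v}\in I_\Delta$ for all $v\in V$.

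Let $\alpha$ be the automorphism of $\R[X]$ given by $x_v\mapsto x_{-v}$. A vector space $W$ on which $\alpha$ acts splits as $W^+\oplus W^-$, where $\alpha$ is the identity on $W^+$ and its negative on $W^-$. Elements of $W^+$ are \emph{symmetric} and elements of $W^-$ are \emph{antisymmetric}. For instance, the antisymmetric linear forms are spanned by the differences $x_v-x_{-v}$.

Put $\omega=\sum_{v\in V}x_v$. We call a sequence $\Theta$ of linear forms \emph{admissible} if each of its members is antisymmetric or equal to $\omega$. For such $\Theta$, let
\[
J=I_\Delta+(\Theta)\qquad\mbox{and}\qquad A=\R[X]/J=\bigoplus_{j\geq 0}A_j .
\]
Since $\alpha(J)=J$, the involution $\alpha$ acts on each graded component $A_j$.

The first fact is the duality between $A$ and stresses \cite[Section 3]{Lee96}. For $f\in\R[X]$, let $f(\partial)$ be the operator obtained from $f$ by replacing each $x_v$ with $\partial/\partial x_v$. A \emph{$j$-stress} on $\Delta$ w.r.t.~$\Theta$ is a polynomial $w\in\R[X]_j$ whose terms are supported on faces of $\Delta$ and which satisfies $\theta(\partial)w=0$ for all $\theta\in\Theta$. The $j$-stresses form a vector space $\Stress(\Delta,\Theta)_j$. The formula $\langle f,w\rangle=f(\partial)w$ defines an $\alpha$-invariant inner product on $\R[X]_j$ in which distinct monomials are orthogonal. The two conditions on a stress say exactly that it is orthogonal to $(I_\Delta)_j$ and to $(\Theta)_j$. Hence $\Stress(\Delta,\Theta)_j=J_j^{\perp}$, and the quotient map gives an isomorphism
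\begin{equation}\label{eq: duality}
\Stress(\Delta,\Theta)_j\cong A_j\quad\mbox{that commutes with }\alpha .
\end{equation}

The second fact is Stanley's computation of $\dim A_j^-$, see the proofs of Theorems 3.1 and 4.1 in \cite{Stanley-87}.

\begin{theorem}[Stanley]\label{thm: Stanley}\qquad
\begin{enumerate}
\item A cs CM complex $\Delta$ of dimension $d-1$ has an l.s.o.p.~$\Theta$ consisting of antisymmetric forms. For any such $\Theta$ and $1\leq j\leq d$,
\[
\dim A_j=h_j(\Delta)\quad\mbox{and}\quad 2\dim A_j^-=h_j(\Delta)-\binom{d}{j}.
\]
\item Let $\Delta=\partial P$ for a simplicial $d$-polytope $P=-P\subset\R^d$ with vertex set $V$. Let $\Theta$ consist of $\omega$ and the $d$ antisymmetric forms $\sum_{v\in V}p_k(v)x_v$, where $p_k(v)$ is the $k$-th coordinate of $v$. Then for $1\leq j\leq d/2$,
\[
\dim A_j=g_j(\Delta)\quad\mbox{and}\quad 2\dim A_j^-=g_j(\Delta)-\binom{d}{j}+\binom{d}{j-1}.
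\]
\end{enumerate}
\end{theorem}

\noindent We recall where the formulas for $A_j^-$ come from. The number $2\dim A_j^-$ is $\dim A_j$ minus the trace of $\alpha$ on $A_j$. As $\alpha$ fixes no non-constant monomial supported on a face, the generating function of its traces on the components of $\R[\Delta]$ is $1$. Dividing by an antisymmetric linear non-zero-divisor multiplies this function by $1+t$, so in part 1 it becomes $(1+t)^d$. In part 2 one divides further by the symmetric form $\omega$. By the hard Lefschetz theorem \cite{McMullen, Stanley80}, multiplication by $\omega$ is injective from degree $j-1$ to degree $j$ for $j\leq d/2$, so the trace on $A_j$ is $\binom{d}{j}-\binom{d}{j-1}$.

\section{Proof of the theorems}

We first prove the ring form of Theorem \ref{thm: stresses}. The argument uses only the definitions of $J$ and $A$.

\begin{theorem}\label{thm: ring}
Let $\Delta$ be a cs complex, let $\Theta$ be admissible, and assume that $A_i^-=0$ for some $i\geq 1$. Then $A_j^-=0$ for all $j\geq i$. Moreover, if $A_j\neq 0$ for some $j>i$, then $\Delta$ has a subcomplex isomorphic to $\partial\C^*_j$.
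\end{theorem}

\begin{proof}
Let $B=A/(x_v+x_{-v} : v\in V)$. In $B$ we have
\begin{equation}\label{eq: B}
x_{-v}=-x_v\qquad\mbox{and}\qquad x_v^2=-x_vx_{-v}=0\qquad\mbox{for all }v\in V.
\end{equation}
For the first assertion it is enough to show that $B_{i+1}=0$. Indeed, then $A_{i+1}=\sum_v(x_v+x_{-v})A_i$ consists of symmetric elements, and we can induct on $i$.

Suppose that a monomial $x_ax_b\mu$ of degree $i+1$ is non-zero in $B$. By \eqref{eq: B}, $b\neq\pm a$ and $\mu$ involves none of $x_{\pm a},x_{\pm b}$. Define an algebra homomorphism $\varphi:\R[X]\to B$ by
\[
x_a\mapsto 2x_a,\qquad x_b\mapsto 2x_b,\qquad x_{-a},\,x_{-b}\mapsto 0,\qquad x_v\mapsto x_v\ \mbox{ for all other }v.
\]
Since $\varphi$ only rescales the variables, it kills the monomial ideal $I_\Delta$. By \eqref{eq: B}, $\varphi(x_v-x_{-v})=x_v-x_{-v}$ for all $v$, so $\varphi$ kills the antisymmetric members of $\Theta$. Also by \eqref{eq: B}, $\varphi(\omega)=2(x_a+x_b)$. Therefore $\varphi(J)\subseteq(x_a+x_b)B$.

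Because $A_i^-=0$, the polynomial $x_a\mu-x_{-a}\alpha(\mu)$ lies in $J$. Its image under $\varphi$ is $2x_a\mu$, and so $x_a\mu\in(x_a+x_b)B$. Multiplying by $x_b-x_a$ and using $x_a^2=x_b^2=0$, we obtain $x_ax_b\mu=0$ in $B$, a contradiction.

For the second assertion, let $j>i$ and let $x_{v_1}\cdots x_{v_j}$ be a monomial that is non-zero in $A$. By the first assertion, $(x_v-x_{-v})A_{j-1}\subseteq A_j^-=0$ for all $v$. Thus, changing one sign at a time, we see that all the monomials $x_{\pm v_1}\cdots x_{\pm v_j}$ are equal in $A$. They are therefore non-zero, and their supports are faces of $\Delta$. As no face contains an antipodal pair, $v_r\neq\pm v_s$ for $r\neq s$. These $2^j$ faces are then the facets of a copy of $\partial\C^*_j$.
\end{proof}

The two theorems of the introduction are now immediate.

\begin{proof}[Proof of Theorem \ref{thm: stresses}]
By \eqref{eq: duality}, all $j$-stresses are symmetric if and only if $A_j^-=0$, and a non-zero $j$-stress exists if and only if $A_j\neq 0$. Apply Theorem \ref{thm: ring}.
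\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: numbers}]
In either part, take the admissible sequence $\Theta$ from the corresponding part of Theorem \ref{thm: Stanley}. Equality holds in degree $j$ if and only if $A_j^-=0$. Apply Theorem \ref{thm: ring}.
\end{proof}

We also recover the structural consequences recorded in \cite[Corollary 3.7]{NZ}.

\begin{corollary}\qquad
\begin{enumerate}
\item In part 1 of Theorem \ref{thm: numbers}, if $i<d$, then $\Delta$ has a subcomplex $\Gamma\cong\partial\C^*_d$, and $\Stress(\Gamma,\Theta)_j=\Stress(\Delta,\Theta)_j$ for every antisymmetric l.s.o.p.~$\Theta$ of $\Delta$ and all $j\geq i$.
\item In part 2 of Theorem \ref{thm: numbers}, if $i<\lfloor d/2\rfloor$, then $\partial P$ has a subcomplex isomorphic to $\partial\C^*_{\lfloor d/2\rfloor}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{thm: numbers} and \ref{thm: Stanley}, $A_d\neq 0$ in the first case and $A_{\lfloor d/2\rfloor}\neq 0$ in the second. Theorem \ref{thm: ring} then provides the subcomplexes. In the first case $\Theta$ is also an l.s.o.p.~of the CM complex $\Gamma$. Hence for $j\geq i$, both sides of the inclusion $\Stress(\Gamma,\Theta)_j\subseteq\Stress(\Delta,\Theta)_j$ have dimension $\binom{d}{j}$.
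\end{proof}

\begin{remark}
The vertex $b$ is needed only to deal with $\omega$. Suppose that all members of $\Theta$ are antisymmetric, as in Stanley's conjecture, and that $A_i^-=0$. If a monomial $x_a\mu$ of degree $i$ were non-zero in $B$, we could let $\varphi$ send $x_a\mapsto 2x_a$ and $x_{-a}\mapsto 0$ and leave the other variables alone. Then $\varphi(J)=0$, and so
\[
2x_a\mu=\varphi\big(x_a\mu-x_{-a}\alpha(\mu)\big)=0,
\]
a contradiction. In this case, therefore, $B$ vanishes already in degree $i$. Note also that Theorem \ref{thm: ring} and its proof are valid over every field of characteristic other than $2$.
\end{remark}

\end{document}
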